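\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\Lc}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\DY}{\widehat{\mathcal{DY}}(A)}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_2}
\newcommand{\vac}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Integrable modules for double Yangians]{Integrable modules for double Yangians and lattice quantum vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

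\begin{abstract}
For a simply-laced generalized Cartan matrix $A$, Kong and Li mapped the level one vacuum module $\V_A(1)$ of the double Yangian onto a lattice quantum vertex algebra, and found the kernel when $A$ is of finite type. We find the kernel for every simply-laced $A$. More generally, let $A$ be symmetrizable with $\gcd(a_{ij},a_{ji})=1$ for adjacent nodes. At every positive integrable level $\ell$, we map $\V_A(\ell)$ to a lattice quantum vertex algebra and prove that the integrability relations generate the kernel, even modulo $\hbar$. The coprimality assumption cannot be omitted. For every symmetrizable $A$, the modules of the quotient by these relations are exactly the restricted modules whose classical limit is integrable.
\end{abstract}
\maketitle

\section{Introduction}

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix (GCM) and let $\DY$ be its centrally extended double Yangian. In \cite{KL1}, Kong and Li attached to each level $\ell$ an $\hbar$-adic weak quantum vertex algebra $\V_A(\ell)$ whose modules are the restricted $\DY$-modules of that level. In \cite{KL2} they took $A$ simply-laced, with root lattice $L$, and mapped $\V_A(1)$ onto a deformation $V_L[[\hbar]]^{\eta_{\mathcal Y}}$ of the lattice vertex algebra. For $A$ of finite type they determined the kernel, and hence the restricted modules that come from the lattice. That argument rests on the simplicity of the level one integrable affine vertex algebra. It does not extend to other types; for affine $A$ the vertex algebra $V_L$ is not even simple.

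Here we determine the kernel for all simply-laced $A$, as the level one case of a more general theorem. Let $d_i$ $(i\in I)$ symmetrize $A$, let $\ell$ be a positive common multiple of the $d_i$, and set $k_i=\ell/d_i$. No other nonzero level carries a nonzero integrable restricted module. Let $\J$ be the strong ideal of $\V_A(\ell)$ generated by the vectors $x_i^\pm(-1)^{k_i+1}\vac$, and set $\Lc_A(\ell)=\V_A(\ell)/\J$. Call $A$ \emph{coprime} if $\gcd(a_{ij},a_{ji})=1$ whenever $a_{ij}<0$. This class contains all simply-laced matrices, all finite types, and all affine types other than $A_1^{(1)}$. For coprime $A$ and every such $\ell$, we construct a lattice $Q$ of rank $\sum_i k_i$ and a homomorphism $\psi$, and prove that
\[
0\longrightarrow \J\longrightarrow \V_A(\ell)\xrightarrow{\ \psi\ }V_Q[[\hbar]]^\eta
\]
is exact and stays exact modulo $\hbar$ (Theorem \ref{main}). For every symmetrizable $A$, we prove that the $\Lc_A(\ell)$-modules are the restricted modules $W$ with $W/\hbar W$ integrable (Theorem \ref{modules}). For simply-laced $A$ of any type it follows that $V_L[[\hbar]]^{\eta_{\mathcal Y}}\simeq\Lc_A(1)$ (Corollary \ref{levelone}). Without coprimality the embedding theorem is false in general (Proposition \ref{sharp}), and in that case we do not determine the kernels of the homomorphisms of Section 3.

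Level one vertex representations of Yangians and their doubles are found in \cite{I,JYL,GRW}. Kong studied integrable quotients of quantum affine vertex algebras in \cite{K1,K3}, and identified their classical limit in finite type in \cite{K1}. He constructed coproducts on them in \cite{K2}. For simply-laced $A$, our vertex operators are modelled on the iterated Drinfeld coproduct of level one operators, as in \cite{DM,K2}. The classical counterpart of our result at level one is closely related to Roitman's presentation of lattice vertex algebras \cite{R}.

Three arguments take the place of simplicity. First, the Serre relations bound the poles between powers of the currents, through wheel conditions (cf.\ \cite{E}). This is done before setting $\hbar=0$, and it is where coprimality matters. Second, these bounds give injectivity on the principal subspace. Here we adapt the filtration of Feigin and Stoyanovsky \cite{FS}; compare Georgiev's use of tensor products of level one modules \cite{G}. Third, translation operators, in the spirit of \cite{LP,FS}, move every vector into the principal subspace.

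Section 2 recalls $\V_A(\ell)$ and proves the bound on poles. Section 3 constructs $\psi$. Section 4 gives an injectivity criterion for ordinary vertex algebras, and Section 5 contains the main theorems.

All vector spaces are over $\C$. For a $\C[[\hbar]]$-module $W$ we write $\overline W=W/\hbar W$. Negative powers of $z-w+c\hbar$ are expanded in nonnegative powers of $w$ and $\hbar$, and $\delta(z,w)=\sum_{n\in\Z}w^nz^{-n-1}$. The modes of a field are given by $a(z)=\sum_n a(n)z^{-n-1}$.

\section{Algebra $\DY$ and $\hbar$-adic weak quantum vertex algebra $\Lc_A(\ell)$}

This section collects the known results that we use, and then studies products of currents on the vacuum.

\subsection{Basic facts}
For $\hbar$-adic nonlocal and (weak) quantum vertex algebras we follow \cite{Li} and \cite[Section 2]{KL2}. Modules are topologically free. A \emph{strong ideal} is a closed two-sided ideal $J$ such that $\hbar v\in J$ implies $v\in J$. We use the following standard facts.

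(F1) Kernels of homomorphisms are strong ideals, and quotients by strong ideals are topologically free. A map of topologically free modules is injective if it is injective modulo $\hbar$.

(F2) On a module $W$, weak associativity expresses $Y_W(u_nv,z)$ in terms of $Y_W(u,z_1)Y_W(v,z_2)$ alone. In particular, the annihilator of $W$ is a strong ideal. Also, if $\hbar^m$ divides $Y_W(u,z)$ and $Y_W(v,z)$, then $\hbar^{2m}$ divides $Y_W(u_nv,z)$.

(F3) An $\hbar$-adic weak quantum vertex algebra $V$ with $\overline V$ non-degenerate is an $\hbar$-adic quantum vertex algebra \cite[Proposition 1.11]{EK}.

(F4) A restricted $\slh$-module of positive integer level $k$ is \emph{integrable}, meaning that all $e(n)$ and $f(n)$ are locally nilpotent, if and only if $e(z)^{k+1}=f(z)^{k+1}=0$ on it. It is then a direct sum of integrable highest weight modules (\cite{DLM}, \cite[Section 6.6]{LL}). So it is a sum of finite-dimensional modules for each $\mathfrak{sl}_2$-triple $(e(n),f(-n),h(0)+nk)$.

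\subsection{Restricted modules}
Fix relatively prime positive integers $d_i$ such that $b_{ij}=d_ia_{ij}$ is symmetric. Fix a positive common multiple $\ell$ of the $d_i$, and put $k_i=\ell/d_i$. Let $D=e^{\hbar\partial_z}$, so that $Df(z)=f(z+\hbar)$, and set
\begin{gather*}
\beta_{ij}=\frac{D^{b_{ij}}-D^{-b_{ij}}}{D^{d_i}-D^{-d_i}},\qquad
\kappa_i=\frac{D^{\ell}-D^{-\ell}}{D^{d_i}-D^{-d_i}},\qquad
G_i=D^{-\ell}\,\frac{D^{d_i}-D^{-d_i}}{\partial_z},\\
\rho_{ij}(z)=\beta_{ij}\kappa_j(z+\ell\hbar)^{-2},\qquad \phi_{ij}(z)=\beta_{ij}(z+\ell\hbar)^{-1}.
\end{gather*}
We take the current presentation of \cite{KL1} as our definition.

\begin{de}
A \emph{restricted $\DY$-module of level $\ell$} is a topologically free $\C[[\hbar]]$-module $W$ with fields $h_i(z),x_i^\pm(z)\in\mathcal E_\hbar(W)$ satisfying
\begin{align}
&[h_i(z),h_j(w)]=\rho_{ij}(z-w)-\rho_{ij}(w-z),\tag{R1}\\
&[h_i(z),x_j^\pm(w)]=\pm\big(\phi_{ij}(z-w)+\phi_{ij}(w-z)\big)x_j^\pm(w),\tag{R2}\\
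&(z-w-b_{ij}\hbar)x_i^\pm(z)x_j^\pm(w)=(z-w+b_{ij}\hbar)x_j^\pm(w)x_i^\pm(z),\tag{R3}\\
&x_i^+(z)x_j^-(w)-\frac{w-z+b_{ij}\hbar}{w-z-b_{ij}\hbar}\,x_j^-(w)x_i^+(z)\tag{R4}\\
&\qquad=\frac{\delta_{ij}}{2d_i\hbar}\big(\delta(z,w)-C_i(w)\delta(z,w-2\ell\hbar)\big),\notag\\
&\sum_{\sigma\in S_m}\ad x_i^\pm(z_{\sigma(1)})\cdots\ad x_i^\pm(z_{\sigma(m)})\,x_j^\pm(w)=0\quad(i\ne j,\ m=1-a_{ij}).\tag{R5}
\end{align}
Here $C_i(z)=\exp(-G_ih_i^{\rm reg}(z))\exp(-G_ih_i^{\rm sing}(z))$, where $h_i^{\rm reg}$ and $h_i^{\rm sing}$ are the regular and singular parts of $h_i(z)$. We call $W$ \emph{integrable} if every $x_i^\pm(n)$ is locally nilpotent on $\overline W$.
\end{de}

One may rescale $h_i(z)$ and $x_i^-(z)$ by invertible factors. We have normalized them so that their classical limits are Chevalley generators. For simply-laced $A$, these are the relations of \cite[Theorem 3.4]{KL2}. The currents of a single node $i$ satisfy the relations for $A=(2)$ at level $k_i$, with $d_i\hbar$ in place of $\hbar$.

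\begin{thm}[{\cite[Section 5]{KL1}; see also \cite[Section 3]{KL2}}]\label{KL}
There is an $\hbar$-adic weak quantum vertex algebra $\V=\V_A(\ell)$, with vectors $h_i,x_i^\pm$ generating $\overline\V$, such that the formulas $Y_W(h_i,z)=h_i(z)$ and $Y_W(x_i^\pm,z)=x_i^\pm(z)$ identify $\V$-modules with restricted $\DY$-modules of level $\ell$.
\end{thm}

Write $e_i,f_i,h_i$ for the images of $x_i^+,x_i^-,h_i$ in $\overline\V$. Modulo $\hbar$, (R1)--(R4) give
\begin{equation}\label{cl}
\begin{aligned}
&[h_i(m),h_j(n)]=ma_{ij}k_j\delta_{m+n,0},\\
&[h_i(m),e_j(n)]=a_{ij}e_j(m+n),\qquad [h_i(m),f_j(n)]=-a_{ij}f_j(m+n),\\
&[e_i(m),f_j(n)]=\delta_{ij}\big(h_i(m+n)+mk_i\delta_{m+n,0}\big),\\
&(z-w)[e_i(z),e_j(w)]=(z-w)[f_i(z),f_j(w)]=0.
\end{aligned}
\end{equation}
For $i=j$, the last line and antisymmetry show that the $e_i(n)$ commute with each other, as do the $f_i(n)$. Thus $\overline\V$ is a vertex algebra, and node $i$ gives an action of $\slh$ of level $k_i$.

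\begin{de}
Let $\J$ be the strong ideal of $\V$ generated by all $x_i^\pm(-1)^{k_i+1}\vac$, and set $\Lc_A(\ell)=\V/\J$. Let $J_0$ be the ideal of $\overline\V$ generated by the images of these vectors.
\end{de}

\subsection{Products of currents}
Fix a sign and write $x_i=x_i^\pm$. For $i\ne j$ put $r=-a_{ij}$, $s=-a_{ji}$ and $c=-b_{ij}=d_ir=d_js$.

\begin{lem}\label{F}
There are series $F_{n,m}\in\V[[z_1,\dots,z_n,w_1,\dots,w_m]]$, symmetric in the $z$'s and in the $w$'s, such that $x_i(z_1)\cdots x_i(z_n)x_j(w_1)\cdots x_j(w_m)\vac$ equals
\[
F_{n,m}\prod_{t<t'}\frac{z_t-z_{t'}}{z_t-z_{t'}-2d_i\hbar}\prod_{t<t'}\frac{w_t-w_{t'}}{w_t-w_{t'}-2d_j\hbar}\prod_{t,t'}\frac1{z_t-w_{t'}+c\hbar}.
\]
They have the following properties.

(1) $x_i(-1)^n\vac=F_{n,0}(2(n-1)d_i\hbar,\dots,2d_i\hbar,0)$.

(2) $F_{n,m}$ vanishes when $z_{t+1}=w_1-c\hbar+2td_i\hbar$ for $0\le t\le r$. It also vanishes when $w_{t+1}=z_1-c\hbar+2td_j\hbar$ for $0\le t\le s$.
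\end{lem}

\begin{proof}
By (R3), for any nodes $i_1,\dots,i_n$ the series
\begin{equation}\label{skewseries}
\prod_{t<t'}(z_t-z_{t'}-b_{i_ti_{t'}}\hbar)\;x_{i_1}(z_1)\cdots x_{i_n}(z_n)\vac
\end{equation}
changes sign when two pairs $(i_t,z_t)$ are exchanged. It has no negative power of the last variable, hence none of any variable. It is divisible by $z_t-z_{t'}$ when $i_t=i_{t'}$. This gives $F_{n,m}$.

For $u\in\C\hbar$ and a power series $F$, we have
\[
\Res_{z_1}\cdots\Res_{z_n}\frac{F(z_1,\dots,z_n)}{\prod_t(z_t-u)}\prod_{t<t'}\frac{z_t-z_{t'}}{z_t-z_{t'}-2d_i\hbar}
=F(u+2(n-1)d_i\hbar,\dots,u+2d_i\hbar,u).
\]
Indeed, suppose the last $l$ variables have been given the values $u,\dots,u+2(l-1)d_i\hbar$. Then the factors that are singular in the next variable $z$ telescope to $(z-u-2ld_i\hbar)^{-1}$. Taking $u=0$ proves (1). Taking $u=-c\hbar$ gives
\[
x_i(0)^{r+1}x_j(-1)\vac=F_{r+1,1}(c\hbar,\dots,-c\hbar;0).
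\]
The left side is zero by (R5), because $x_i(0)\vac=0$. Applying $e^{w_1\mathcal D}$, where $\mathcal D$ is the translation operator, proves the first vanishing in (2) for $F_{r+1,1}$.

For larger $n$ and $m$, place these $r+2$ variables last in \eqref{skewseries}. That series is then obtained from $F_{r+1,1}$ by applying currents in the remaining variables and multiplying by a polynomial. So it vanishes under the substitution. The Vandermonde factors that separate it from $F_{n,m}$ do not vanish, so $F_{n,m}$ does. The second vanishing follows by exchanging $i$ and $j$.
\end{proof}

\begin{prop}\label{poles}
Suppose $a_{ij}<0$ and $\gcd(r,s)=1$. Then the pole of $e_i(z)^ne_j(-1)^m\vac\in\overline\V((z))$ has order at most
\[
\#\{(p,q)\mid 1\le p\le n,\ 1\le q\le m,\ \lceil p/r\rceil=\lceil q/s\rceil\}.
\]
\end{prop}

\begin{proof}
Take the sign $+$, and let $\Psi(z)$ be the value of $F_{n,m}$ at $z_p=z+2d_ip\hbar$, $w_q=-2d_jq\hbar$. Then $\Psi(z)\equiv z^{nm}e_i(z)^ne_j(-1)^m\vac$ modulo $\hbar$. Put $L_{pq}=z+(2d_ip+2d_jq+c)\hbar$ for $1\le p\le n$ and $1\le q\le m$.

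Write $\V=\V_0[[\hbar]]$. Questions of divisibility by linear forms can be treated in each homogeneous component, which is a polynomial with coefficients in $\V_0$. First substitute only for the $z_p$. By Lemma \ref{F}(2), the result is divisible by the distinct linear forms $z+2d_ip\hbar-w_q+c\hbar$ with $p\le n-r$. Hence $\Psi$ is divisible by $\Pi_1=\prod_{p\le n-r}L_{pq}$. Substituting first for the $w_q$ shows in the same way that $\Psi$ is divisible by $\Pi_2=\prod_{q\le m-s}L_{pq}$. So $\Psi$ is divisible by their least common multiple. With $\Pi=\prod L_{pq}$, the order of the pole is therefore at most
\[
nm-\deg\operatorname{lcm}(\Pi_1,\Pi_2)=\deg\gcd(\Pi/\Pi_1,\Pi/\Pi_2).
\]

Replace $(p,q)$ by $(n+1-p,m+1-q)$. The factors of $\Pi/\Pi_1$ are then indexed by the pairs with $p\le r$, and those of $\Pi/\Pi_2$ by the pairs with $q\le s$. Since $\gcd(r,s)=1$, two pairs give the same form exactly when they differ by a multiple of $(r,-s)$. So neither product has a repeated factor. A common factor comes from pairs $(p_0,q_0+ts)$ and $(p_0+tr,q_0)$ with
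\[
1\le p_0\le r,\quad 1\le q_0\le s,\quad t\ge0,\quad p_0+tr\le n,\quad q_0+ts\le m.
\]
Sending it to $(p_0+tr,q_0+ts)$ is a bijection onto the set in the statement.
\end{proof}

\section{$\hbar$-adic quantum vertex algebra $V_Q[[\hbar]]^\eta$}

In this section we construct the lattice $Q$, the deformation $\eta$ and the homomorphism $\psi$.

\subsection{The lattice and a sesquilinear form}
\begin{de}
An \emph{unfolding} is a family of $k_i\times k_j$ matrices $N^{ij}=(N_{pq})$, for $i\ne j$, with entries in $\{0,1\}$, such that $N^{ji}$ is the transpose of $N^{ij}$ and every column of $N^{ij}$ has sum $-a_{ij}$. Put $u_{pq}=d_i\sum_{p'\le p}N_{p'q}$ and $v_{pq}=d_j\sum_{q'\le q}N_{pq'}$. The unfolding is \emph{admissible} if, with $c=-b_{ij}$,
\begin{equation}\label{adm}
u_{pq}+v_{pq}=c\ \text{ when }N_{pq}=0,\qquad d_ip-u_{pq}=d_jq-v_{pq}\ \text{ when }N_{pq}=1.
\end{equation}
\end{de}

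Suppose $A$ is coprime. If $a_{ij}<0$, then $c=\operatorname{lcm}(d_i,d_j)$ divides $\ell$, and we let $N_{pq}=1$ exactly when $\lceil p/r\rceil=\lceil q/s\rceil$. If $a_{ij}=0$, we let $N^{ij}=0$. This \emph{block unfolding} is admissible. At a zero, $\{u_{pq},v_{pq}\}=\{0,c\}$. At a one in the $t$-th block, both sides of the second equation equal $(t-1)c$.

An unfolding defines an even lattice $Q$ with basis $\al_{ip}$ $(i\in I,\ 1\le p\le k_i)$ and form
\[
\la\al_{ip},\al_{iq}\ra=2\delta_{pq},\qquad \la\al_{ip},\al_{jq}\ra=-N^{ij}_{pq}\quad(i\ne j).
\]
It is the root lattice of a simply-laced GCM. For simply-laced $A$, the block unfolding gives $Q=L^{\oplus\ell}$.

For the rest of this section fix an admissible unfolding, and put $T_i=D^{2d_i}$. Let $\Lambda_i$ be the free $\Z[D^{\pm1}]$-module on the $\al_{ip}$, and let $\Lambda=\bigoplus_i\Lambda_i$. Write $\mu^0\in Q$ for the value of $\mu\in\Lambda$ at $D=1$. Let $P\mapsto P^*$ be the involution $D\mapsto D^{-1}$. Define a form $B$ on $\Lambda$ by $B(P\mu,P'\nu)=PP'^*B(\mu,\nu)$ and
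\begin{align*}
B(\al_{ip},\al_{iq})&=\begin{cases}T_i+1&p=q,\\ T_i-T_i^{-1}&p>q,\\0&p<q,\end{cases}\\
B(\al_{ip},\al_{jq})&=-D^c+(1-N_{pq})D^{v_{pq}-u_{pq}}\qquad(i\ne j).
\end{align*}
At $D=1$ this is the form of $Q$. Let $\sigma:\Lambda\to\Z[D^{\pm1}]$ be the linear map with all $\sigma(\al_{ip})=1$, and put $g_{ij}=D^{b_{ij}}-D^{-b_{ij}}$. Checking on the basis gives
\begin{equation}\label{skew}
B(\mu,\nu)-B(\nu,\mu)^*=g_{ij}\,\sigma(\mu)\sigma(\nu)^*\qquad(\mu\in\Lambda_i,\ \nu\in\Lambda_j).
\end{equation}
Set
\begin{gather*}
\theta_{ip}=\sum_{p'\le p}T_i^{p'-1}\al_{ip'},\qquad \mu_{ip}=\theta_{ip}-T_i\theta_{i,p-1},\qquad \gamma_{ip}=T_i^{-p}(1-T_i)\theta_{ip},\\
\omega_i=D^{d_i-\ell}\theta_{ik_i},\qquad \gamma_i=\gamma_{ik_i}=-D^{-\ell}(D^{d_i}-D^{-d_i})\omega_i.
\end{gather*}
Then $\mu_{ip}^0=\al_{ip}$, $\sigma(\mu_{ip})=1$ and $\sigma(\omega_i)=\kappa_i$. Also
\begin{equation}\label{tel}
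T_i^{-p}\mu_{ip}-\al_{ip}=\gamma_{ip},\qquad T_i^{1-p}\mu_{ip}-\al_{ip}=\gamma_{i,p-1}.
\end{equation}

\begin{lem}\label{B}
(1) For $\nu\in\Lambda_j$, we have $B(\omega_i,\nu)=\beta_{ij}D^\ell\sigma(\nu)^*$ and $B(\nu,\omega_i)=\beta_{ij}D^\ell\sigma(\nu)$.

(2) $B(\mu_{ip},\al_{iq})=\delta_{pq}(T_i^p+T_i^{p-1})$, and $B(\mu_{ip},\al_{jq})=-N_{pq}D^{c+2(d_ip-u_{pq})}$ for $i\ne j$.

(3) $B(\mu_{ip},\mu_{jq})=B(\al_{jq},\al_{ip})$ for all $i,j$.
\end{lem}

\begin{proof}
By induction on $p$, using the first condition in \eqref{adm},
\[
B(\theta_{ip},\al_{iq})=\begin{cases}T_i^p+T_i^{p-1}&p\ge q,\\0&p<q,\end{cases}\qquad
B(\theta_{ip},\al_{jq})=-D^cT_i^p\,\frac{1-D^{-2u_{pq}}}{T_i-1}\quad(i\ne j).
\]
These formulas give (2). For $p=k_i$ we have $u_{pq}=c$, and they give the first identity in (1). The second follows from \eqref{skew}, since $g_{ij}\kappa_i=\beta_{ij}(D^\ell-D^{-\ell})$.

By (2), $B(\mu_{ip},\theta_{iq})$ is $T_i+1$ for $q\ge p$ and $0$ otherwise. For $i\ne j$, (2) and the second condition in \eqref{adm} give
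\[
B(\mu_{ip},\theta_{jq})=-D^c\sum_{q'\le q}N_{pq'}T_jD^{-2v_{pq'}}=-D^c\,\frac{1-D^{-2v_{pq}}}{1-T_j^{-1}}.
\]
Now use $B(\mu_{ip},\mu_{jq})=B(\mu_{ip},\theta_{jq})-T_j^{-1}B(\mu_{ip},\theta_{j,q-1})$. For $i=j$ this is (3). For $i\neq j$ it equals $-D^c$ if $N_{pq}=1$, and $-D^c+D^{c-2v_{pq}}=-D^c+D^{u_{pq}-v_{pq}}$ if $N_{pq}=0$. This is again (3).
\end{proof}

\subsection{Vertex operators}
Put $\mathfrak h_0=\C\otimes Q$, and let $V_Q=S(\widehat{\mathfrak h}_0^-)\otimes\C_\varepsilon[Q]$ be the lattice vertex algebra. Here $e_\al e_\beta=\varepsilon(\al,\beta)e_{\al+\beta}=(-1)^{\la\al,\beta\ra}e_\beta e_\al$. This vertex algebra is non-degenerate, even if $Q$ is degenerate \cite[Remark 4.6]{KL2}. Embed $\mathfrak h_0$ in a finite-dimensional space $\mathfrak h$ with a non-degenerate form. Choose a linear map $\eta(\cdot,z):\mathfrak h\to\mathfrak h\otimes\hbar z^{-1}\C[z^{-1}][[\hbar]]$ such that
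\[
\la\eta(\al,z),\beta\ra=\big(B(\al,\beta)-\la\al,\beta\ra\big)\log z\qquad(\al,\beta\in Q).
\]
Put $\Phi(a\otimes f(z))=\sum_{n\ge0}\frac{(-1)^n}{n!}f^{(n)}(z)a(n)$. For $\al\in Q$ put
\[
E_\al(z)=\exp\Big(\sum_{n>0}\frac{\al(-n)}nz^n\Big),\qquad
K_\al(z)=\exp\Big(-\sum_{n>0}\frac{\al(n)}nz^{-n}\Big)z^\al e^{\Phi(\eta(\al,z))}.
\]
By \cite{JKLT} and \cite[Theorem 4.2, Proposition 4.5 and the proof of Proposition 4.10]{KL2}, there is an $\hbar$-adic quantum vertex algebra $V_Q[[\hbar]]^\eta$, with classical limit $V_Q$, in which
\[
Y^\eta(e_\al,z)=e_\al E_\al(z)K_\al(z),\qquad Y^\eta(\al,z)=\partial_z\log E_\al(z)+\partial_z\log K_\al(z).
\]
For $\mu=\sum_nD^n\mu_n$ with $\mu_n\in Q$, define $E_\mu(z)=\prod_nE_{\mu_n}(z+n\hbar)$, and define $K_\mu(z)$ in the same way. Set
\[
X_\mu(z)=e_{\mu^0}E_\mu(z)K_\mu(z),\qquad h_\mu(z)=\partial_z\log E_\mu(z)+\partial_z\log K_\mu(z).
\]
The two summands of $h_\mu(z)$ are its regular and singular parts.

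For $P=\sum c_nD^n$, let $\zeta_P(z)=\prod(z+n\hbar)^{c_n}$. As rational functions, $\zeta_{P^*}(-z)=(-1)^{P(1)}\zeta_P(z)$. The Heisenberg relations and the choice of $\eta$ give
\begin{equation}\label{KE}
K_\mu(z)\,e_{\nu^0}E_\nu(w)=\zeta_{B(\mu,\nu)}(z-w)\,e_{\nu^0}E_\nu(w)\,K_\mu(z).
\end{equation}
Hence, with $X_{\mu,\nu}(z,w)=e_{\mu^0+\nu^0}E_\mu(z)E_\nu(w)K_\mu(z)K_\nu(w)$,
\begin{equation}\label{XX}
X_\mu(z)X_\nu(w)=\varepsilon(\mu^0,\nu^0)\,\zeta_{B(\mu,\nu)}(z-w)\,X_{\mu,\nu}(z,w).
\end{equation}

\begin{lem}\label{vo}
Every $X_\mu(z)$ and every $h_\mu(z)$ is of the form $Y^\eta(v,z)$.
\end{lem}

\begin{proof}
This holds for $\mu\in Q$, and shifts of $z$ are implemented by $e^{n\hbar\mathcal D}$. That settles $h_\mu$. If $X_\mu=Y^\eta(v,\cdot)$ and $X_\nu=Y^\eta(v',\cdot)$, then \eqref{XX} and weak associativity give
\[
Y^\eta(Y^\eta(v,z)v',w)=\varepsilon(\mu^0,\nu^0)\zeta_{B(\mu,\nu)}(z)X_{\mu,\nu}(w+z,w).
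\]
Divide by $\zeta_{B(\mu,\nu)}(z)$, which is a unit of $\C[z^{\pm1}][[\hbar]]$, and take the constant term in $z$. This shows that $X_{\mu+\nu}$ is also a vertex operator.
\end{proof}

\begin{prop}\label{rel}
Relations (R1)--(R5) hold on $V_Q[[\hbar]]$ for
\[
h_i(z)=h_{\omega_i}(z),\qquad x_i^+(z)=\sum_{p=1}^{k_i}X_{\mu_{ip}}(z),\qquad x_i^-(z)=\sum_{p=1}^{k_i}\frac{X_{-\al_{ip}}(z)}{\varepsilon(\al_{ip},-\al_{ip})}.
\]
\end{prop}

\begin{proof}
\emph{Relations (R1) and (R2).} Logarithmic differentiation of \eqref{KE} gives
\begin{align*}
[h_\mu(z),h_\nu(w)]&=(B(\mu,\nu)x^{-2})|_{x=z-w}-(B(\nu,\mu)x^{-2})|_{x=w-z},\\
[h_\mu(z),X_\nu(w)]&=\big((B(\mu,\nu)x^{-1})|_{x=z-w}+(B(\nu,\mu)x^{-1})|_{x=w-z}\big)X_\nu(w),
\end{align*}
where $D$ acts on $x$. Now apply Lemma \ref{B}(1). Note also that $C_i(z)=E_{\gamma_i}(z)K_{\gamma_i}(z)=X_{\gamma_i}(z)$.

\emph{Relation (R3).} Let $(\mu,\nu)$ be $(\mu_{ip},\mu_{jq})$ or $(-\al_{ip},-\al_{jq})$, and put $P=B(\mu,\nu)+D^{-b_{ij}}$. By Lemma \ref{B}(3) and the definition of $B$, the coefficients of $P$ are nonnegative. So $\zeta_P$ is a polynomial. By \eqref{skew}, $B(\nu,\mu)+D^{-b_{ij}}=P^*$. Since $P(1)=\la\mu^0,\nu^0\ra+1$, the $(p,q)$ terms on the two sides of (R3) both equal $\varepsilon(\mu^0,\nu^0)\zeta_P(z-w)X_{\mu,\nu}(z,w)$.

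\emph{Relation (R4).} Put $P=B(\mu_{ip},\al_{jq})$. Then $B(\al_{jq},\mu_{ip})=g_{ij}+P^*$, and the fraction in (R4) is $\zeta_{g_{ij}}(w-z)$. So the $(p,q)$ term on the left is a constant times $X_{\mu_{ip},-\al_{jq}}(z,w)$ times the difference of the two expansions of $\zeta_{-P}(z-w)$. By Lemma \ref{B}(2), $\zeta_{-P}$ is a polynomial unless $(i,p)=(j,q)$. In that case the constant is $1$ and
\[
\zeta_{-P}(x)=\frac1{2d_i\hbar}\Big(\frac1{x+2(p-1)d_i\hbar}-\frac1{x+2pd_i\hbar}\Big).
\]
By \eqref{tel}, the term is
\[
\frac1{2d_i\hbar}\Big(X_{\gamma_{i,p-1}}(w)\delta(z,w-2(p-1)d_i\hbar)-X_{\gamma_{ip}}(w)\delta(z,w-2pd_i\hbar)\Big).
\]
The sum over $p$ telescopes to the right side of (R4).

\emph{Relation (R5).} We first treat zero modes and then reduce to them, following an idea of Levendorskii \cite{Le}. Fix $i$. For any $j$ and $\nu\in\Lambda_j$, Lemma \ref{B}(1) gives $B(\gamma_i,\nu)=-g_{ij}\sigma(\nu)^*$ and $B(\nu,\gamma_i)=D^{2\ell}g_{ij}\sigma(\nu)$. So \eqref{KE} and (R4) yield
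\begin{align*}
&[x_j^+(z),\,x_i^-(w)K_{\gamma_i}(w)^{-1}]\\
&\qquad=\frac{\delta_{ij}}{2d_i\hbar}\big(K_{\gamma_i}(w)^{-1}\delta(z,w)-E_{\gamma_i}(w)\delta(z,w-2\ell\hbar)\big),\\
&[E_{\gamma_i}(z+2\ell\hbar)^{-1}x_i^+(z),\,x_j^-(w)]\\
&\qquad=\frac{\delta_{ij}}{2d_i\hbar}\big(E_{\gamma_i}(w+2\ell\hbar)^{-1}\delta(z,w)-K_{\gamma_i}(w)\delta(z,w-2\ell\hbar)\big).
\end{align*}
Put
\[
y^-=\Res_wx_i^-(w)K_{\gamma_i}(w)^{-1},\qquad y^+=\Res_zE_{\gamma_i}(z+2\ell\hbar)^{-1}x_i^+(z).
\]
Then $y^\mp\equiv x_i^\mp(0)$ modulo $\hbar$, and $y^\mp$ commutes with $x_j^\pm(w)$ for $j\ne i$. Since $K_{\gamma_i}(w)^{\mp1}=1\pm2d_i\hbar\,h_i(0)w^{-1}+O(w^{-2})$, we also have $[x_i^\pm(0),y^\mp]=\pm h_i(0)$. By (R2), $[h_i(0),x_j^\pm(w)]=\pm a_{ij}x_j^\pm(w)$ for all $j$.

Now let $j\ne i$ and $m=1-a_{ij}$. The usual $\mathfrak{sl}_2$ computation shows that $Z=(\ad x_i^\pm(0))^mx_j^\pm(w)$ commutes with $y^\mp$. It has $h_i(0)$-weight $\pm(2-a_{ij})$. We claim that $Z=0$. Take the upper sign; the other is symmetric. If $Z\ne0$, its leading term in $\hbar$ gives a nonzero operator $Z_0$ on $V_Q$, of positive weight, commuting with $f_i(0)$.

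On $V_Q$, the field $e_i(z)$ is a sum of $k_i$ commuting fields of square zero, and so is $f_i(z)$. Thus (F4) applies. If $v$ is a highest weight vector of weight $n$ for $(e_i(0),f_i(0),h_i(0))$, then $f_i(0)^{n+1}Z_0v=0$. But $f_i(0)^{n+1}$ is injective in weights greater than $n$, so $Z_0v=0$. Hence $Z_0$ kills all $f_i(0)^tv$, and $Z_0=0$. This contradiction proves the claim.

Let $S$ be the left side of (R5). Let $\mathcal P$ be the set of symmetric $P\in\C[z_1^{\pm1},\dots,z_m^{\pm1}][[\hbar]]$ with $\Res_{z_1}\cdots\Res_{z_m}PS=0$. It is a closed submodule, and $1\in\mathcal P$ because $Z=0$. By (R2), commuting with $h_i(n)$ multiplies $S$ by $\pm\big(\sum_t\chi_n(z_t)+\chi_n'(w)\big)$. Here $\chi_n,\chi'_n\in\C[z^{\pm1}][[\hbar]]$ and $\chi_n(z)\equiv2z^n$ modulo $\hbar$. So $\mathcal P$ is stable under multiplication by $\sum_t\chi_n(z_t)$ for every $n\in\Z$. Power sums generate the symmetric Laurent polynomials, so $\mathcal P$ contains all of them. Since $S$ is symmetric, $S=0$.
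\end{proof}

\begin{prop}\label{psi}
There is a homomorphism $\psi:\V\to V_Q[[\hbar]]^\eta$ such that the vertex operators of $\psi(h_i)$ and $\psi(x_i^\pm)$ are the fields of Proposition \ref{rel}. It vanishes on $\J$, and its classical limit satisfies $\overline\psi(e_i)=\sum_pe_{\al_{ip}}$.
\end{prop}

\begin{proof}
By Theorem \ref{KL}, $W=V_Q[[\hbar]]$ is a $\V$-module. Consider the vectors $v\in\V$ with $Y_W(v,z)=Y^\eta(v',z)$ for some $v'$, which is necessarily unique. By (F2) they form a closed subalgebra on which $v\mapsto v'$ is a homomorphism. By Lemma \ref{vo} this subalgebra contains the generators, so it is $\V$. This defines $\psi$.

Let $n=k_i+1$. By \eqref{XX}, the series $\prod_{t<t'}(z_t-z_{t'})\psi(F_{n,0})$ is a sum over sequences $(p_1,\dots,p_n)$ in $\{1,\dots,k_i\}$. Each term is a power series times $\prod_{t<t'}\zeta_{P_{tt'}}(z_t-z_{t'})$. Here $P_{tt'}$ is the Laurent polynomial $P$ from the proof of (R3) for the pair $(p_t,p_{t'})$.

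The polynomial $\zeta_{P_{tt'}}$ vanishes at $2d_i\hbar$ when $T_i^{-1}$ occurs in $P_{tt'}$. This happens if $p_t\ge p_{t'}$ for the sign $+$, and if $p_t\le p_{t'}$ for the sign $-$. So at the point of Lemma \ref{F}(1), only strictly monotone sequences can contribute. There are none of length $k_i+1$. Hence $\psi(x_i^\pm(-1)^{k_i+1}\vac)=0$, and $\psi(\J)=0$ by (F1).
\end{proof}

\section{Vertex subalgebras of $V_Q$}

This section concerns ordinary vertex algebras. Fix an unfolding, and put $H_{ij}(n,m)=\sum_{p\le n,\,q\le m}N^{ij}_{pq}$. Let $V$ be a vertex algebra generated by vectors $e_i,f_i,h_i$ satisfying \eqref{cl}. Assume that $e_i(z)^{k_i+1}=f_i(z)^{k_i+1}=0$ and that
\begin{equation}\label{hyp}
z^{H_{ij}(n,m)}e_i(z)^ne_j(-1)^m\vac\in V[[z]]\qquad(i\ne j,\ n\le k_i,\ m\le k_j).
\end{equation}
Let $\varphi:V\to V_Q$ be a homomorphism with $\varphi(e_i)=\sum_pe_{\al_{ip}}$. Let $U\subset V$ be the \emph{principal subspace}, spanned by the products of the $e_i(n)$ applied to $\vac$.

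\begin{lem}\label{principal}
The map $\varphi$ is injective on $U$.
\end{lem}

\begin{proof}
Order $I$ and fix $\mathbf n=(n_i)_{i\in I}$. Take variables $z_{it}$, $1\le t\le n_i$, ordered lexicographically, and set
\[
\Delta=\prod_{i<j}\prod_{t,t'}(z_{it}-z_{jt'}),\qquad F=\Delta\prod_{i,t}e_i(z_{it})\,\vac.
\]
By \eqref{cl}, $F$ is independent of the order of the currents, and so it is a power series. Let $F_m$ be its homogeneous part of degree $m$. Let $U_{\mathbf n,m}$ be the finite-dimensional span of the coefficients of $F_m$. A product of currents on $\vac$, in any order, is an expansion of $F/\Delta$. So $U$ is the sum of the spaces $U_{\mathbf n,m}$. Their images lie in different homogeneous components of $V_Q$, graded by $\mathbf n$ and by conformal weight. It therefore suffices to treat one $U_{\mathbf n,m}$.

The map $\xi\mapsto\xi(F_m)/\Delta$ identifies $U_{\mathbf n,m}^*$ with a space $\R$ of homogeneous rational functions. They are symmetric in the variables of each node. Let $\R'\subset\R$ correspond to the functionals that factor through $\varphi$. We must show that $\R'=\R$.

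Let $\lambda=(\lambda^i)_{i\in I}$, where $\lambda^i$ is a partition of $n_i$. Split the variables of node $i$ into clusters of sizes $\lambda^i_1,\lambda_2^i,\dots$. Let $\pi_\lambda$ replace all variables of the $t$-th cluster by $y_{it}$. Order partitions lexicographically, and then order the tuples $\lambda$ lexicographically. The \emph{type} of $R\ne0$ is the largest $\lambda$ with $\pi_\lambda R\ne0$. We show that if $R\in\R$ has type $\lambda$, then some $R'\in\R'$ has type $\lambda$ and $\pi_\lambda R'=\pi_\lambda R$. Induction on the type then finishes the proof.

\emph{The form of $\pi_\lambda R$.} We have $\pi_\lambda F=(\pi_\lambda\Delta)\prod e_i(y_{it})^{\lambda^i_t}\vac$. So all $\lambda^i_t\le k_i$. By \eqref{hyp}, the fields $e_i(y)^n$ and $e_j(y')^{n'}$ are mutually local of order $H_{ij}(n,n')$. Hence $\Delta_\lambda\pi_\lambda R$ is a polynomial, where
\[
\Delta_\lambda=\prod_{i<j}\prod_{t,t'}(y_{it}-y_{jt'})^{H_{ij}(\lambda^i_t,\lambda^j_{t'})}.
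\]

Let $t<t'$, and put $a=\lambda^i_t\ge b=\lambda^i_{t'}$. Specialize all clusters except the $t'$-th cluster of node $i$, and call its variables $u_1,\dots,u_b$. Setting $u_1=y_{it}$ amounts to replacing the parts $a,b$ by $a+1,1,\dots,1$. This increases $\lambda$, so the result is zero. A symmetric function of $a+1$ variables that vanishes on the diagonal also has vanishing first derivatives there. So the zero at $u_1=y_{it}$ is at least double, and the same holds for each $u_l$. Thus $(y_{it}-y_{it'})^{2b}$ divides $\Delta_\lambda\pi_\lambda R$. We conclude that
\begin{equation}\label{form}
\pi_\lambda R=\Omega_\lambda\,g,\qquad \Omega_\lambda=\Delta_\lambda^{-1}\prod_i\prod_{t<t'}(y_{it}-y_{it'})^{2\lambda^i_{t'}}.
\end{equation}
Here $g$ is a homogeneous polynomial, symmetric in the $y_{it}$ with given $i$ and given $\lambda_t^i$. So $g$ is a polynomial in the power sums of the sets $Y_{ip}=\{y_{it}\mid\lambda^i_t\ge p\}$, $1\le p\le k_i$.

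\emph{Construction of $R'$.} A \emph{labelling} $\mathbf p$ gives each $z_{it}$ a label $p_{it}\in\{1,\dots,k_i\}$. Let $Z_{ip}$ be the set of variables of node $i$ with label $p$, and put
\[
\Gamma_{\mathbf p}=\prod_{(i,t)<(j,t')}(z_{it}-z_{jt'})^{\la\al_{i,p_{it}},\,\al_{j,p_{jt'}}\ra}.
\]
The lattice vertex operators give
\[
\varphi(F)/\Delta=\sum_{\mathbf p}\Gamma_{\mathbf p}\exp\Big(\sum_{i,p}\sum_{n>0}\frac{\al_{ip}(-n)}n\sum_{z\in Z_{ip}}z^n\Big)\prod_{i,t}e_{\al_{i,p_{it}}}.
\]
The $e_{\al_{ip}}$ with given $i$ commute, so the last product depends only on the numbers $|Z_{ip}|$. Take the component with $|Z_{ip}|=|Y_{ip}|$ for all $i,p$. The $\al_{ip}(-n)$ are algebraically independent. So a suitable functional produces
\[
R'=\sum_{\mathbf p:\ |Z_{ip}|=|Y_{ip}|}\Gamma_{\mathbf p}\,g(Z),
\]
where $g(Z)$ is $g$ with the power sums of $Z_{ip}$ in place of those of $Y_{ip}$.

Apply $\pi_\nu$. A labelling survives only if the labels within each cluster are distinct. In that case, for all $i$ and $t$,
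\[
\nu^i_1+\dots+\nu^i_t\le\sum_p\min(t,|Y_{ip}|)=\lambda^i_1+\dots+\lambda^i_t.
\]
Hence $\pi_\nu R'=0$ for $\nu>\lambda$. For $\nu=\lambda$, equality for every $t$ forces the $t$-th cluster of node $i$ to carry the labels $1,\dots,\lambda^i_t$. Each such labelling contributes $\Omega_\lambda g$. So $\pi_\lambda R'=\big(\prod\lambda^i_t!\big)\pi_\lambda R$ by \eqref{form}. In particular $R'$ has the same degree as $R$, so it lies in $\R'$. A scalar multiple of $R'$ is as required.
\end{proof}

\begin{lem}\label{translate}
Every nonzero ideal of $V$ has nonzero intersection with $U$.
\end{lem}

\begin{proof}
Fix $i$, and write $e,f,h,k$ for $e_i,f_i,h_i,k_i$. Put $v=e(-1)^k\vac$ and
\[
E(z)=\exp\Big(\sum_{n>0}\frac{h(-n)}nz^n\Big),\qquad K(z)=\exp\Big(-\sum_{n>0}\frac{h(n)}nz^{-n}\Big)z^{h(0)}.
\]
By (F4), $K(z)^{\pm1}$ maps $V$ to $V[z^{\pm1}]$. We have $h(n)v=2k\delta_{n,0}v$ for $n\ge0$, and
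\[
0=f(0)e(-1)^{k+1}\vac=-(k+1)\big(h(-1)v-\mathcal Dv\big).
\]
It follows that $\tau=\tau_i=E(z)^{-1}Y(v,z)K(z)^{-1}$ has zero derivative in $z$. So it is an operator on $V$. It commutes with $h(n)$ for $n\ne0$, and it maps every ideal into itself.

Let $x$ be some $e_j$ or $f_j$, of $h(0)$-weight $a$. By \eqref{cl},
\begin{equation}\label{vx}
\begin{aligned}
Y(v,z)x(w)&=(z-w)^aE(z)\,\tau x(w)\,K(z),\\
x(w)Y(v,z)&=(w-z)^aw^{-a}E(z)\,x(w)\tau\,K(z).
\end{aligned}
\end{equation}
Locality then gives
\begin{equation}\label{shift}
\tau\,x(w)=(-w)^{-a}x(w)\,\tau.
\end{equation}
So $\ker\tau$ is an $\slh$-submodule, and $Y(v,z)$ vanishes on it. Therefore $Y(f(1)^kv,z)$ vanishes on it too. Since
\[
f(1)e(-1)^n\vac=n(k-n+1)e(-1)^{n-1}\vac,
\]
the vector $f(1)^kv$ is a nonzero multiple of $\vac$. Hence $\tau$ is injective.

The space $U$ is stable under the $h(n)$ with $n\ge0$, and under the coefficients of $Y(v,z)=e(z)^k$. So it is stable under the coefficients of $E(z)\tau$, and in particular $\tau U\subset U$. The coefficients of $E(z)$ generate $\C[h(-1),h(-2),\dots]$ and commute with $\tau$. Therefore each vector of $M=\C[h(-1),h(-2),\dots]\,U$ is moved into $U$ by a power of $\tau$.

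Next take $x=f$ in \eqref{vx}, multiply by $(z-w)^2$, and set $z=w$. By skew-symmetry, $v_nf=0$ for $n\ge2$ and $v_1f=f(1)v=k\,e(-1)^{k-1}\vac$. We obtain
\[
\tau f(w)=k\,E(w)^{-1}e(w)^{k-1}K(w)^{-1}.
\]
So $\tau f(n)U\subset M$. Thus each vector of $f_i(n)U$ is moved into $U$ by a power of $\tau_i$.

Finally, write any $y\in V$ as a finite sum of words in the $e_j(n)$ and $f_j(n)$ applied to vectors of $U$. We use induction on the total number of letters $f$ in all these words. By \eqref{shift}, applying $\tau_i$ changes only the signs, the mode indices and the vectors of $U$. If some word contains an $f$, we may assume that it ends in some $f_i(n)$. A power of $\tau_i$ then removes that letter and adds no other. So a product of the $\tau_i$ moves $y$ into $U$. These operators are injective and preserve ideals, and the lemma follows.
\end{proof}

Applying Lemmas \ref{principal} and \ref{translate} to $\ker\varphi$, we obtain the criterion.

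\begin{prop}\label{criterion}
Under the assumptions of this section, $\varphi$ is injective.\qed
\end{prop}

\section{$\hbar$-adic quantum vertex algebra $\Lc_A(\ell)$ and its modules}

We now combine the preceding sections. Recall that $\ell$ is any positive common multiple of the $d_i$.

\begin{thm}\label{main}
Let $A$ be a coprime symmetrizable GCM, and let $\psi:\V_A(\ell)\to V_Q[[\hbar]]^\eta$ be the homomorphism given by the block unfolding. Then
\[
\ker\psi=\J\qquad\text{and}\qquad\ker\overline\psi=J_0.
\]
Thus $\Lc_A(\ell)$ embeds in $V_Q[[\hbar]]^\eta$, and its classical limit $\overline\V/J_0$ embeds in $V_Q$. In particular, $\Lc_A(\ell)$ is a non-degenerate $\hbar$-adic quantum vertex algebra. Moreover, every strong ideal $\J'\subset\ker\psi$ whose image in $\overline\V$ contains $J_0$ is equal to $\J$.
\end{thm}

\begin{proof}
By Proposition \ref{psi}, $\overline\psi$ factors through $V=\overline\V/J_0$. Condition \eqref{hyp} holds in $V$ by Proposition \ref{poles} when $a_{ij}<0$, and by (R5) when $a_{ij}=0$. So Proposition \ref{criterion} gives $\ker\overline\psi=J_0$.

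Let $\J'$ be as in the last assertion; $\J$ is one such ideal. Its image in $\overline\V$ lies between $J_0$ and $\ker\overline\psi$, so it equals $J_0$. Hence the map $\V/\J'\to V_Q[[\hbar]]$ is injective modulo $\hbar$. By (F1) it is injective, so $\J'=\ker\psi$. Finally, a vertex subalgebra of $V_Q$ is non-degenerate, so (F3) applies to $\Lc_A(\ell)$.
\end{proof}

The next theorem needs no coprimality. It says that integrability modulo $\hbar$ forces the integrability relations to all orders.

\begin{thm}\label{modules}
For every symmetrizable GCM $A$, the $\Lc_A(\ell)$-modules are exactly the integrable restricted $\DY$-modules of level $\ell$.
\end{thm}

\begin{proof}
Let $W$ be a $\V$-module. If $\J$ annihilates $W$, then $e_i(z)^{k_i+1}=f_i(z)^{k_i+1}=0$ on $\overline W$. So $W$ is integrable by (F4).

Conversely, let $W$ be integrable. By (F2), it suffices to show that $Y_W(x_i^\pm(-1)^{k_i+1}\vac,z)=0$ for each $i$, and this condition involves only the field $x_i^\pm(z)$. Restricting to node $i$ and replacing $\hbar$ by $d_i\hbar$, we may assume $A=(2)$ and $\ell=k$. By Theorem \ref{main}, the image of $\J$ in $\overline\V$ is then $J_0$.

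Let $J_1$ be the ideal of $\overline\V$ spanned by the $a_nb$ with $a,b\in J_0$. Then $J_0/J_1$ is a module for $\overline\V/J_0$, so it is integrable by (F4). The vector $e(-1)^{k+1}\vac$ is killed by $f(1)$, and it has positive weight $k+2$ for the triple $(e(-1),f(1),h(0)-k)$. Its class in $J_0/J_1$ must therefore vanish. By symmetry, so does that of $f(-1)^{k+1}\vac$. Hence $J_0=J_1$. Since $\J\cap\hbar\V=\hbar\J$, we obtain
\begin{equation}\label{idem}
\J=\operatorname{span}\{a_nb\mid a,b\in\J,\ n\in\Z\}+\hbar\J.
\end{equation}

By (F4), $J_0$ annihilates $\overline W$. So $\hbar$ divides $Y_W(a,z)$ for all $a\in\J$. Suppose $\hbar^m$ divides all these fields, where $m\ge1$. Then so does $\hbar^{m+1}$, by \eqref{idem} and (F2). By induction they all vanish.
\end{proof}

At level one, this removes the finite type assumption from \cite[Theorem 4.17]{KL2}.

\begin{coro}\label{levelone}
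Let $A$ be any simply-laced GCM. Let $\J'$ be the strong ideal of $\V_A(1)$ generated by the relations
\[
\frac{x_i^\pm(z)x_i^\pm(w)}{(z-w)(z-w+2\hbar)}=\frac{x_i^\pm(w)x_i^\pm(z)}{(w-z)(w-z+2\hbar)}\qquad(i\in I).
\]
Then $\J'=\J$ and $V_L[[\hbar]]^{\eta_{\mathcal Y}}\simeq\V_A(1)/\J'$. The $V_L[[\hbar]]^{\eta_{\mathcal Y}}$-modules are exactly the integrable restricted $\DY$-modules of level one.
\end{coro}

\begin{proof}
Here $Q=L$, $\mu_{i1}=\omega_i=\al_{i1}$, and $B(\al_{i1},\al_{j1})=\beta_{ij}D$. So $\eta$ restricts to the map $\eta_{\mathcal Y}$ of \cite{KL2}, and $\psi$ is the homomorphism considered there. By \cite[Theorem 4.17]{KL2}, $\psi$ is onto and $\J'\subset\ker\psi$.

Reduce the displayed relations modulo $\hbar$ and multiply by $z-w$. This gives $e_i(z)e_i(w)\delta(z,w)=0$, and likewise for $f_i$. Hence the image of $\J'$ in $\overline\V$ contains $J_0$. Now apply Theorems \ref{main} and \ref{modules}.
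\end{proof}

We end by showing that coprimality cannot be omitted from Theorem \ref{main}.

\begin{prop}\label{sharp}
(1) If $\ell<-b_{ij}$ for some $i\ne j$, then $\Lc_A(\ell)=0$. This happens at $\ell=d_1d_2$ for every non-coprime $A$ of rank two. It also happens at $\ell=1$ for every symmetric $A$ that is not simply-laced.

(2) Let $A$ be of type $A_1^{(1)}$. Then $\Lc_A(6)\ne0$. However, for no unfolding is there an injective homomorphism $\varphi:\overline{\Lc_A(6)}\to V_Q$ with $\varphi(e_i)=\sum_pe_{\al_{ip}}$.
\end{prop}

\begin{proof}
(1) In $\overline\V/J_0$, the vector $e_j$ is killed by $e_i(1)$. It has weight $a_{ij}+k_i<0$ for the triple $(e_i(1),f_i(-1),h_i(0)+k_i)$. So $e_j=0$ by (F4), and then $k_j\vac=e_j(1)f_j=0$. Thus $\overline{\Lc_A(\ell)}=0$, and so $\Lc_A(\ell)=0$. In rank two we have $-b_{12}=\gcd(a_{12},a_{21})\,d_1d_2$, which gives the first example. The second is immediate.

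(2) An unfolding is now a $2$-regular bipartite graph on $6+6$ vertices. For $\varphi$ as in the statement, consider $\varphi(e_1(z)^ne_2(-1)^n\vac)$. The order of its pole is the largest number of ones in an $n\times n$ submatrix of $N^{12}$. This equals $2n$ exactly when some union of components has $n$ vertices on each side.

Conditions \eqref{adm} hold for the two block diagonal matrices
\[
\begin{pmatrix}1&1\\1&1\end{pmatrix}^{\oplus3}\qquad\text{and}\qquad\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix}^{\oplus2}.
\]
By Proposition \ref{psi}, $\Lc_A(6)\ne0$, and in its classical limit the pole has order at least $2n$ both for $n=2$ and for $n=3$. But the components of an unfolding have sizes $(6)$, $(4,2)$, $(3,3)$ or $(2,2,2)$, counting vertices on one side. None of these has both a union of size $2$ and a union of size $3$. So $\varphi$ is not injective.
\end{proof}

\end{document}
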